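# On the best Lasso program for an arbitrary convex regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structured signal is commonly recovered from noisy linear measurements by the constrained Lasso, the unconstrained Lasso, or basis pursuit. The classical equivalence of these programs pairs their parameters in a way that depends on the noise, so it does not compare their risks. We compare them at deterministic parameters, for an arbitrary convex regularizer, signal and noise level. For every measurement matrix, each constrained program has an unconstrained partner, and conversely, such that the two fits differ by at most one Gaussian degree of freedom. This is sharp. The prediction risk of basis pursuit is, up to lower-order terms, a chi-squared average of constrained risks, so basis pursuit is never substantially better. For subgaussian matrices with aspect ratio bounded below, the ranking extends to the recovery error, up to constant factors and an additive logarithm. The same method shows that the standard subdifferential formula for the phase transition of compressed sensing exceeds the statistical dimension by at most one, for every convex function.

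**Index Terms.** Lasso, parameter sensitivity, compressed sensing, statistical dimension, waist inequality.

## I. Introduction

Consider recovering $x_0\in\mathbb R^N$ from
$$y=Ax_0+\eta z,\qquad A\in\mathbb R^{m\times N},\quad z\sim\mathcal N(0,I_m),\quad \eta>0 .$$
Prior knowledge of $x_0$ is expressed by a *regularizer*, by which we mean a convex function $f:\mathbb R^N\to[0,\infty)$ that vanishes at the origin and nowhere else. Examples include all norms, gauges of convex bodies, and the elastic net. Three programs put a regularizer to use:
$$\hat x(\tau)\in\arg\min\{\|y-Ax\|^2: f(x)\le\tau\},\tag{LS}$$
$$x^\sharp(\lambda)\in\arg\min\{\tfrac12\|y-Ax\|^2+\lambda f(x)\},\tag{QP}$$
$$\tilde x(\sigma)\in\arg\min\{f(x):\|y-Ax\|\le\sigma\}.\tag{BP}$$
Following Berk, Plan and Yilmaz [1], we call these the constrained Lasso, the unconstrained Lasso and basis pursuit. When $\tau=\infty$, when $\lambda=0$, or when (BP) is infeasible, the solutions are understood to be the least-squares solutions with smallest $f$.

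The *recovery loss* of $x$ is $\mathcal L(x):=\eta^{-2}\|x-x_0\|^2$, and its *prediction loss* is $\eta^{-2}\|A(x-x_0)\|^2$. Averaging over $z$ gives the recovery risks $\hat R(\tau),R^\sharp(\lambda),\tilde R(\sigma)$ and the prediction risks $\hat P(\tau),P^\sharp(\lambda),\tilde P(\sigma)$. If a program has several solutions, we take the worst.

For fixed $y$, Lagrange duality converts one program into another [3, Proposition 3.2]. The conversion depends on $z$, and programs run at fixed parameters can behave very differently. For the $\ell_1$ norm, [1] shows that (LS) is highly sensitive to $\tau$ at low noise, and that (BP) is suboptimal for very sparse signals at every $\sigma$. That paper leaves three questions open.

1. Is one program always preferable to another?
2. Does the suboptimality of (BP) persist for general gauges, as conjectured there?
3. What governs a program's sensitivity to its parameter?

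We address these questions without computing any risk and without assuming any structure on $x_0$. The main observation is that (LS) and (QP) agree on a hypersurface in the space of noise vectors. For a suitable pair of parameters, this hypersurface bisects the Gaussian measure. A typical noise vector then lies within distance about one of it, in any dimension.

## II. Summary of results to follow

Write $\hat P_*,P^\sharp_*,\tilde P_*$ for the infima of the prediction risks over their parameters. The first result combines §V and §VI.

**Theorem II.1 (Ranking the programs, simplified).** *For every matrix $A$, regularizer $f$, signal $x_0$ and noise level $\eta$,*
$$\Big|\sqrt{P^\sharp_*}-\sqrt{\hat P_*}\Big|\le1,\qquad \sqrt{\tilde P_*}\ge\sqrt{\hat P_*}-3\big(1+\hat P_*^{1/4}\big).$$

In fact (LS) and (QP) are close as estimators at every parameter value, and the risk curve of (LS) determines that of (BP). We deduce the conjecture of [1] for polytopes with not too many vertices. We also show that it fails for the nuclear norm.

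The second result, from §VII, concerns the loss and measurement model of [1].

**Theorem II.2 (Recovery error, simplified).** *Let $A$ be a normalized subgaussian matrix with $m\ge\gamma N$. For every $f,x_0,\eta$, there are $\tau$ and $\lambda$, not depending on $z$, such that with high probability the solutions of (LS) and (QP) satisfy*
$$\min\{\mathcal L(x),m\}\le C\big(\inf\nolimits_{x'}\mathcal L(x')+\log m\big).$$
*The infimum runs over all solutions of all three programs at all parameter values.*

The third result, from §V, concerns the number of measurements needed for exact recovery.

**Theorem II.3 (Phase transition formula, simplified).** *Let $f$ be convex and finite, let $x_0$ not minimize $f$, and let $\delta$ be the statistical dimension of the descent cone at $x_0$. For $g\sim\mathcal N(0,I_N)$,*
$$\delta\le\inf_{\lambda\ge0}\mathbb E\operatorname{dist}^2\big(g,\lambda\,\partial f(x_0)\big)\le\delta+1 .$$

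The parameters in these results depend on $x_0$. They describe what each program can achieve, and do not provide a tuning rule.

## III. Related work

The three programs were compared for $\ell_1$ denoising in [2] and for subgaussian measurements in [1]. Concentration of the prediction error of a single convex program is due to Chatterjee [4] and to Bellec and Tsybakov [5]; the latter use the Lipschitz property of the fit, as we do. For Gaussian matrices, precise risk formulas are known in the low-noise limit [6] and asymptotically [7]. We know of no earlier dimension-free comparison between the constrained and unconstrained estimators.

The formula in Theorem II.3 goes back to Stojnic [9]. Amelunxen, Lotz, McCoy and Tropp proved that $\delta$ locates the phase transition. For norms, they bounded the error of the formula by $2\sup_{s\in\partial f(x_0)}\|s\|/f(x_0/\|x_0\|)$ [10, Theorem 4.3], which gives $2\sqrt{N/s}$ for $s$-sparse vectors. Foygel and Mackey [11, Proposition 1] obtained an error of order $1+\sqrt\delta$ under a weak decomposability assumption. Daei, Haddadi, Amini and Lotz [12] asked how accurate the formula is for other structures, and gave a bound depending on the subdifferential. Kuske and Petra [13, Conjecture 3.1] conjectured its accuracy for certain regularizers that are not weakly decomposable. Theorem V.4 gives the optimal universal error, with no structural assumption.

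Basis pursuit is a form of the discrepancy principle. For linear spectral methods, Blanchard, Hoffmann and Reiß [15] identified the cost of the order $\sqrt m$ fluctuations of the squared residual. Theorem VI.1 determines the effect of these fluctuations for every regularizer.

The passage from prediction error to recovery error normally uses a lower isometry bound over a set of controlled complexity [16], [17], or carries an isometry remainder [18]. Theorem VII.1 needs neither.

## IV. Main theoretical tools

### A. Notation

The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm, $\Pi_D$ is the projection onto $D$, and $\Phi$ is the standard normal distribution function. We write $\chi_k$ for the length of a standard Gaussian vector in $\mathbb R^k$. Constants $c,C>0$ may change between occurrences.

A matrix with rows $a_i$ is *normalized $K$-subgaussian* if the vectors $\sqrt m\,a_i$ are independent and isotropic, with subgaussian norm at most $K$. Such a matrix is always taken independent of $z$.

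Replacing $(f,x_0,\tau,\sigma)$ by $(f(\eta\,\cdot)/\eta^2,\,x_0/\eta,\,\tau/\eta^2,\,\sigma/\eta)$ reduces to the case $\eta=1$. We make this reduction in the proofs.

### B. Tools from probability theory

Facts (F1)–(F3) may be found in [22].

**(F1) Gaussian isoperimetry.** If $\mathbb P(z\in E)\ge\Phi(a)$, then $\mathbb P(\operatorname{dist}(z,E)\le r)\ge\Phi(a+r)$.

**(F2) Gaussian concentration.** The Poincaré inequality states that $\operatorname{Var}X(z)\le\mathbb E\|\nabla X(z)\|^2$. If $X$ is 1-Lipschitz, each tail of $X-\mathbb EX$ beyond $t$ has probability at most $e^{-t^2/2}$. If also $X\ge0$, then $\|X\|_{L^2}-1\le\mathbb EX\le\|X\|_{L^2}$.

**(F3) Product measures.** Let $A$ have independent rows. The Efron–Stein inequality gives $\operatorname{Var}w(A)\le\sum_i\mathbb E(w(A)-w(A^{(i)}))_+^2$, where $A^{(i)}$ has row $i$ resampled. Talagrand's inequality gives $\mathbb P(\mathcal B)\,\mathbb P(d_T(A,\mathcal B)\ge t)\le e^{-t^2/4}$, where
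$$d_T(A,\mathcal B):=\sup_{\beta\ge0,\ \|\beta\|\le1}\ \inf_{A'\in\mathcal B}\ \sum_{i:\,a_i\ne a_i'}\beta_i .$$

**(F4) Matrix deviation [16].** Let $A$ be normalized $K$-subgaussian, and let $S$ be a set of unit vectors with Gaussian width $\mathrm w(S)$. For $u\ge1$, with probability at least $1-3e^{-u^2}$,
$$\sup_{h\in S}\big|\|Ah\|-1\big|\le CK^2(\mathrm w(S)+u)/\sqrt m .$$

**(F5) Gromov's waist inequality [19], [20].** If $\varphi:\mathbb R^m\to\mathbb R^k$ is continuous and $k\le m$, then some fiber $E=\varphi^{-1}(t)$ satisfies
$$\mathbb P(\operatorname{dist}(z,E)>r)\le\mathbb P(\chi_k>r)\qquad\text{for all }r>0.\tag{1}$$

### C. Geometric tools

If $x$ minimizes $\frac12\|y-Ax\|^2+\phi(x)$ for a convex, possibly extended-valued $\phi$, then
$$\langle y-Ax,A(x'-x)\rangle\le\phi(x')-\phi(x)\qquad\text{for all }x'.\tag{2}$$
We call $Q(y):=Ax$ the *fit*. This covers both (LS) and (QP).

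**Lemma IV.1.** *The fit is unique and satisfies*
$$\|Q(y)-Q(y')-\tfrac12(y-y')\|\le\tfrac12\|y-y'\|.\tag{3}$$
*Hence every fit is 1-Lipschitz, and so is the difference of any two fits.*

*Proof.* Adding (2) at $y$ and at $y'$ gives $\|Q(y)-Q(y')\|^2\le\langle y-y',Q(y)-Q(y')\rangle$, which is (3). In a difference of two fits, the terms $\frac12(y-y')$ cancel. ∎

Similarly, if $x,x'$ minimize the objective of (QP) for the same $y$ and for $\lambda\le\lambda'$, then
$$\|A(x-x')\|^2\le(\lambda'-\lambda)\big(f(x)-f(x')\big).\tag{4}$$

The constraint of a feasible (BP) is active unless the solution is $0$, since otherwise the solution could be shrunk. It follows that every solution $x$ of any of the three programs solves (LS) with $\tau=f(x)$. We write $\mathcal X(y)$ for the set of all these solutions.

Let $\mathcal K_\tau:=\{h:f(x_0+h)\le\tau\}$ and $D_\tau:=\eta^{-1}A\mathcal K_\tau$. These sets are convex, and compact for $\tau<\infty$. Define
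$$p_\tau(z):=\Pi_{D_\tau}z=\eta^{-1}A(\hat x(\tau)-x_0),$$
$$G_\tau(z):=\|z\|^2-\operatorname{dist}^2(z,D_\tau),\qquad\Gamma(\tau):=\mathbb EG_\tau(z).$$

**Lemma IV.2.** *One has $\nabla G_\tau=2p_\tau$ and*
$$\|p_\tau-p_{\tau'}\|^2\le G_{\tau'}-G_\tau\qquad(\tau\le\tau').\tag{5}$$
*The function $\Gamma$ is continuous and nondecreasing on $[0,\infty]$, with $\Gamma(0)=-\eta^{-2}\|Ax_0\|^2$ and $\Gamma(\infty)=\operatorname{rank}A$. The risk $\hat P$ is continuous on $[0,\infty]$.*

*Proof.* The gradient formula is standard. Inequality (5) follows from $\langle z-p_{\tau'},p_\tau-p_{\tau'}\rangle\le0$. The map $\tau\mapsto\operatorname{dist}(z,D_\tau)$ is convex and nonincreasing. It is continuous at $0$ by compactness, and at $\infty$ because the $D_\tau$ exhaust the range of $A$. Dominated convergence gives the claims about $\Gamma$, and (5) then gives continuity of $\hat P$. ∎

Set $\Gamma^{-1}(u):=\inf\{\tau:\Gamma(\tau)\ge u\}$, with $\inf\emptyset=\infty$. Then $\Gamma(\Gamma^{-1}(u))$ is the point of $[\Gamma(0),\Gamma(\infty)]$ nearest to $u$.

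### D. Waist lemma

Lagrange multipliers need not be unique, so we need a set-valued form of (F5). It is proved in §VIII-A. The case $k=1$ uses only (F1), and suffices for everything in §II.

**Lemma IV.3.** *Let $\Lambda$ assign a nonempty convex set $\Lambda(z)\subseteq\mathbb R^k$ to each $z\in\mathbb R^m$. Suppose that $\Lambda$ has closed graph and is bounded on bounded sets. Put $E_t:=\{z:t\in\Lambda(z)\}$.*

*(a) For some $t$, the set $E_t$ satisfies (1).*

*(b) If $k=1$ and $b>0$, there is $t$ such that, with probability at least $1-e^{-b^2/2}$, both $\min\Lambda(z)\le t$ and $\operatorname{dist}(z,E_t)\le2b$.*

## V. Analysis of (LS) and (QP)

### A. One degree of freedom per parameter

In this subsection we allow $k$ regularizers $F=(f_1,\dots,f_k)$. The constraint of (LS) becomes $F(x)\le\tau$ coordinatewise, and the penalty of (QP) becomes $\langle\lambda,F(x)\rangle$.

Let $E(\tau,\lambda)$ be the set of $z$ for which some minimizer $x$ of the penalized objective satisfies $F(x)\le\tau$ and $\langle\lambda,F(x)-\tau\rangle=0$. Such an $x$ also solves (LS). We call $\tau$ and $\lambda$ *matched* if $E(\tau,\lambda)$ satisfies (1).

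**Theorem V.1 (Equivalence at deterministic parameters).** *Fix any $A,x_0,\eta$. Every $\lambda\in(0,\infty)^k$ is matched with some $\tau\in[0,\infty)^k$. Every $\tau\in(0,\infty)^k$ is matched with some $\lambda\in[0,\infty)^k$. For a matched pair and all $r>0$,*
$$\mathbb P\big(\|A(\hat x(\tau)-x^\sharp(\lambda))\|>\eta r\big)\le\mathbb P(\chi_k>r).$$
*In particular, $\mathbb E\|A(\hat x(\tau)-x^\sharp(\lambda))\|^2\le k\eta^2$.*

From now on $k=1$. The triangle inequality in $L^2$, with continuity of $\hat P$ at the endpoints, gives the following.

**Corollary V.2.** *Matched parameters satisfy $|\hat P(\tau)^{1/2}-P^\sharp(\lambda)^{1/2}|\le1$. Moreover, $|\hat P_*^{1/2}-(P^\sharp_*)^{1/2}|\le1$.*

*Remark.* The constant in Theorem V.1 is sharp. Take $m=N=1$, $A=\eta=1$, $f=|\cdot|$ and $x_0=2\lambda$ with $\lambda\to\infty$. On $\{|z|\le\lambda/4\}$ we have $x^\sharp=\lambda+z$. On the same event, $\hat x=\tau$ if $\tau\le3\lambda/2$, and $\hat x\ge3\lambda/2$ otherwise. So every $\tau$ gives mean squared difference at least $1-o(1)$.

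### B. Parameter sensitivity

By Corollary V.2, the two programs trace essentially the same risk curve. Their sensitivities differ only through the speed at which they trace it, and the two speeds are linked.

**Proposition V.3.** *If $(\tau,\lambda)$ and $(\tau',\lambda')$ are matched pairs, then*
$$\big|\hat P(\tau)^{1/2}-\hat P(\tau')^{1/2}\big|\le2+\eta^{-1}\sqrt{|\tau-\tau'|\,|\lambda-\lambda'|}.$$
*The same bound holds for $|P^\sharp(\lambda)^{1/2}-P^\sharp(\lambda')^{1/2}|$.*

Changing the root risk by $r+2$ therefore requires $|\tau-\tau'||\lambda-\lambda'|\ge\eta^2r^2$. Wherever one program is very sensitive, the other must be insensitive. This is a general form of the contrast observed in [1].

### C. The statistical dimension

For a nonempty closed convex set $D\subseteq\mathbb R^N$, put $\delta(D):=\mathbb E\operatorname{dist}^2(g,\operatorname{cone}D)$. Suppose $D=\partial f(x_0)$, where $f$ is any proper convex function not minimized at $x_0$. Then the closure of $\operatorname{cone}D$ is polar to the descent cone, so $\delta(D)$ is the statistical dimension of that cone [10].

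**Theorem V.4.** *Every nonempty closed convex set $D$ satisfies*
$$\delta(D)\le\inf_{\lambda\ge0}\mathbb E\operatorname{dist}^2(g,\lambda D)\le\delta(D)+1 .$$
*The constant $1$ is optimal, even among subdifferentials of norms.*

Oymak and Hassibi [8] showed that $\mathbb E\operatorname{dist}^2(g,\lambda\partial f(x_0))$ is the normalized risk of denoising with penalty $\eta\lambda f$, in the worst case over $\eta$. Hence, for every finite convex $f$, the optimally tuned worst-case denoising risk is within one of the statistical dimension. This is the correspondence between denoising and phase transitions put forward by Donoho, Johnstone and Montanari [14], in the case of convex penalties.

## VI. Analysis of (BP)

### A. The risk curve

The quantity $\Gamma(\tau)$ is $m$ minus the expected normalized squared residual of (LS). In this coordinate, the risk curve of (BP) is the risk curve of (LS) convolved with a chi-squared law.

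**Theorem VI.1 (Mixture formula).** *For any $A,f,x_0,\eta$ and $\sigma>0$, let*
$$M(\sigma):=\mathbb E\,\hat P\big(\Gamma^{-1}(\chi_m^2-\sigma^2/\eta^2)\big).$$
*Then*
$$\big|\tilde P(\sigma)^{1/2}-M(\sigma)^{1/2}\big|\le3\big(1+M(\sigma)^{1/4}\big).$$

We have $M(\sigma)\ge\hat P_*$, and $r\mapsto r-3(1+\sqrt r)$ is increasing wherever it is positive. Together with Corollary V.2, this proves Theorem II.1.

The theorem also shows that $1+\tilde P(\sigma)$ and $1+M(\sigma)$ agree up to absolute constants. Thus (BP) is order-optimal exactly when the risk of (LS) remains order-optimal on average over a chi-squared window in $\Gamma$, whose width is of order $\sqrt m$.

### B. Suboptimality for general gauges

**Corollary VI.2 (Polytopes).** *Let $f$ be the gauge of a polytope with $n$ vertices and with the origin in its interior. There are absolute constants $c,C$ such that, for every $A,x_0,\eta,\sigma$,*
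$$\|A\|^2\tilde R(\sigma)\ge\tilde P(\sigma)\ge\frac{c\,\min\{\sqrt m,\ \operatorname{rank}A,\ \eta^{-2}\|Ax_0\|^2\}}{\log n}-C .$$

Suppose $A$ is normalized subgaussian and $m/N\to\gamma\in(0,1)$. With high probability $\|A\|\le C$ and $\operatorname{rank}A\ge\|A\|_F^2/\|A\|^2\ge cN$. Every sufficiently strong signal then has $\tilde R(\sigma)\ge c\sqrt m/\log n-C$ for all $\sigma$. So the conjecture of [1] holds whenever $1+R^*=o(\sqrt m/\log n)$, where $R^*$ is the benchmark used there: the worst-case low-noise risk of (LS) at $\tau=f(x_0)$.

The conjecture does not extend to all gauges.

**Proposition VI.3 (Nuclear norm).** *Let $f$ be the nuclear norm on $d\times d$ matrices. Let $A$ have independent $\mathcal N(0,1/m)$ entries, with $m/d^2\to\gamma\in(0,1)$. With probability tending to one, every rank-one $x_0$ satisfies*
$$\sup_{\eta>0}\tilde R(\eta\sqrt m)\le C_\gamma d,\qquad\liminf_{\eta\to0}\hat R(f(x_0))\ge c_\gamma d .$$

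## VII. Recovery error

When $m<N$, a small prediction loss does not in general imply a small recovery loss. We show that it does for solutions of the three programs, whatever the complexity of the regularizer.

In the next two theorems, $A$ is normalized $K$-subgaussian with $m\ge\gamma N$, and $\varepsilon\in(0,1/2)$. The data $f,x_0,\eta$ are arbitrary but fixed. The constant $C$ depends only on $K$ and $\gamma$.

**Theorem VII.1 (The fit controls the error).** *With probability at least $1-\varepsilon$ on $(A,z)$, every $x\in\mathcal X(y)$ satisfies*
$$\min\{\mathcal L(x),m\}\le C\big(\eta^{-2}\|A(x-x_0)\|^2+\log(m/\varepsilon)\big).$$

The truncation at $m$ is necessary. An interpolating solution has prediction loss about $m$, however far it lies from $x_0$.

**Theorem VII.2 (Best program for recovery).** *There are $\tau=\tau(A)$ and $\lambda=\lambda(A)$ such that, with probability at least $1-\varepsilon$ on $(A,z)$, every solution $x$ of (LS) at $\tau$ or of (QP) at $\lambda$ satisfies*
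$$\min\{\mathcal L(x),m\}\le C\Big(\inf_{x'\in\mathcal X(y)}\mathcal L(x')+\log(m/\varepsilon)\Big).$$

The truncation can be dropped whenever the right-hand side is below $m$. The competitor $x'$ may come from (BP), and its parameter may be chosen with knowledge of both $x_0$ and $z$.

For arbitrary aspect ratios, the usual descent cone hypothesis transfers guarantees from (LS) to (QP) with a leading constant close to one.

**Proposition VII.3.** *Suppose $\big|\|Ah\|-\|h\|\big|\le\alpha\|h\|$ on the descent cone of $f$ at $x_0$, where $\alpha<1$. For every $0<\tau\le f(x_0)$ and $b>0$, there is $\lambda\ge0$ such that, with probability at least $1-e^{-b^2/2}$ on $z$,*
$$\|x^\sharp(\lambda)-x_0\|\le\frac{1+\alpha}{1-\alpha}\|\hat x(\tau)-x_0\|+\frac{2b\eta}{1-\alpha}.$$

By (F4), the hypothesis holds with probability $1-\varepsilon$ once $m\ge CK^4\alpha^{-2}(\delta+\log(1/\varepsilon))$, where $\delta$ is the statistical dimension of the cone.

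## VIII. Proofs

### A. Proof of the waist lemma

*The case $k=1$.* Write $\Lambda(z)=[\ell(z),u(z)]$. For any $t$, the sets $E_-:=\{\ell\le t\}$ and $E_+:=\{u\ge t\}$ are closed, cover $\mathbb R^m$, and intersect in $E_t$. By connectedness, any segment from one of them to the other meets $E_t$. Hence
$$\operatorname{dist}(z,E_t)=\max\{\operatorname{dist}(z,E_-),\operatorname{dist}(z,E_+)\}.$$

For (a), let $t$ be a median of $\ell(z)$. Both sets have probability at least $1/2$. By (F1),
$$\mathbb P(\operatorname{dist}(z,E_t)>r)\le2\Phi(-r)=\mathbb P(\chi_1>r).$$

For (b), let $t$ be a $\Phi(b)$-quantile of $\ell(z)$. Then $\mathbb P(E_-)\ge\Phi(b)$ and $\mathbb P(E_+)\ge\Phi(-b)$. By (F1), the probability that $z\in E_-$ and $\operatorname{dist}(z,E_+)\le2b$ is at least $1-2\Phi(-b)\ge1-e^{-b^2/2}$.

*General $k$.* Adding dummy coordinates, assume $m\ge k$. The map $\Lambda$ is upper semicontinuous with convex values. Cellina's approximate selection theorem [21, §1.12] therefore gives, for each $n$, a continuous $\varphi_n$ whose graph lies within distance $1/n$ of the graph of $\Lambda$. By (F5), some fiber $E^n=\varphi_n^{-1}(t_n)$ satisfies (1).

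Choose $r$ with $\mathbb P(\chi_m>r)<1/2$. By (1), each $E^n$ meets the ball of radius $2r$. So $(t_n)$ is bounded, and we may assume $t_n\to t$. Since the graph of $\Lambda$ is closed, every cluster point of a sequence $w_n\in E^n$ lies in $E_t$. Thus $\operatorname{dist}(z,E_t)\le\liminf_n\operatorname{dist}(z,E^n)$, and Fatou's lemma gives (1) for $E_t$. ∎

### B. Proofs for (LS) and (QP)

*Proof of Theorem V.1.* Given $\lambda\in(0,\infty)^k$, let $\Lambda(z):=\{F(x):x\text{ solves (QP)}\}$. Solutions satisfy $\langle\lambda,F(x)\rangle\le\|y\|^2/2$, so they stay in a compact set when $z$ is bounded. Limits of solutions are solutions. Hence $\Lambda$ is bounded on bounded sets and has closed graph.

The solution set is convex, and $\langle\lambda,F\rangle$ is constant on it because the fit is unique. Each $f_j$ is therefore affine on this set, so $\Lambda(z)$ is convex. Lemma IV.3(a) gives $\tau$ such that $E_\tau$ satisfies (1), and $E_\tau\subseteq E(\tau,\lambda)$.

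Given $\tau\in(0,\infty)^k$, let $V(z):=\min\{\frac12\|y-Ax\|^2:F(x)\le\tau\}$, which is continuous. Let $\Lambda(z)$ be the set of Lagrange multipliers,
$$\Lambda(z):=\big\{\lambda\ge0:\ \tfrac12\|y-Ax\|^2+\langle\lambda,F(x)-\tau\rangle\ge V(z)\text{ for all }x\big\}.\tag{6}$$
This set is convex. It is nonempty by Slater's condition, since $F(0)<\tau$. The graph is closed, and taking $x=0$ gives $\langle\lambda,\tau\rangle\le\|y\|^2/2$.

If $\lambda\in\Lambda(z)$, then inserting a solution of (LS) into (6) shows that it minimizes the penalized objective and has $\langle\lambda,F(x)-\tau\rangle=0$. Thus $E_\lambda\subseteq E(\tau,\lambda)$, and Lemma IV.3(a) gives a matched $\lambda$.

Finally, the difference of the two fits vanishes on $E(\tau,\lambda)$, and it is 1-Lipschitz by Lemma IV.1. Its norm is therefore at most $\operatorname{dist}(z,E(\tau,\lambda))$. ∎

*Proof of Proposition V.3.* Take $w\in E(\tau,\lambda)$ and $w'\in E(\tau',\lambda')$, with corresponding minimizers $x,x'$. Put $q:=A(x-x')$ and $s:=\sqrt{|\tau-\tau'||\lambda-\lambda'|}$. We have $\lambda(f(x')-f(x))\le\lambda(\tau'-\tau)$, and symmetrically for $\lambda'$. Adding the two instances of (2) gives
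$$\|q\|^2-\langle w-w',q\rangle\le s^2,\qquad\text{so}\qquad\|q-\tfrac12(w-w')\|\le s+\tfrac12\|w-w'\|.$$
By (3), the fit at $z$ for either $\tau$ or $\lambda$ lies within $\frac12\|z-w\|$ of $Ax+\frac12(z-w)$. The same holds for the primed quantities. So the two fits at $z$ differ by at most $s+\|z-w\|+\|z-w'\|$. Take the infimum over $w,w'$, and then take $L^2$ norms using (1). ∎

*Proof of Theorem V.4.* The lower bound holds because $\lambda D\subseteq\operatorname{cone}D$. If $0\in D$, the sets $\lambda D$ increase to $\operatorname{cone}D$, and equality holds. So assume $0\notin D$.

Suppose first that $D$ is compact. The function $\operatorname{dist}(g,\lambda D)$ is jointly continuous, convex in $\lambda\ge0$, and at least $\lambda\operatorname{dist}(0,D)-\|g\|$. Its set $\Lambda(g)$ of minimizers in $\lambda$ therefore satisfies the hypotheses of Lemma IV.3. Take $\lambda$ such that $E_\lambda$ satisfies (1), and put
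$$H(g):=\operatorname{dist}^2(g,\lambda D)-\operatorname{dist}^2(g,\operatorname{cone}D)\ge0 .$$
The function $H$ vanishes on $E_\lambda$, and hence so does its gradient. That gradient equals $2(\Pi_{\operatorname{cone}D}-\Pi_{\lambda D})$, which is 2-Lipschitz by Lemma IV.1. Thus $H(g)\le\operatorname{dist}^2(g,E_\lambda)$, and $\mathbb EH\le1$.

If $D$ is unbounded, apply this to $D_n:=D\cap\{\|x\|\le n\}$. Then use $D_n\subseteq D$ and $\delta(D_n)\downarrow\delta(D)$.

For optimality, fix $a\in(0,1)$ and consider the norm $|x_1|+a\|x'\|$ on $\mathbb R\times\mathbb R^{N-1}$ at $x_0=(1,0)$. Here
$$\operatorname{dist}^2(g,\lambda D)=(g_1-\lambda)^2+(\|g'\|-a\lambda)_+^2 .$$
By strong convexity, this exceeds its minimum over $\lambda$ by at least $(\lambda-\lambda(g))^2$, where $\lambda(g)$ is the minimizer. On $\{|g_1|\le B,\ \|g'\|\ge B/a\}$ one has $\lambda(g)=(g_1+a\|g'\|)/(1+a^2)$. So for every $\lambda$ the expected excess is at least
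$$(1+a^2)^{-2}\,\mathbb E\big[g_1^2\mathbf 1_{|g_1|\le B}\big]\,\mathbb P(\|g'\|\ge B/a).$$
Let $N\to\infty$, then $B\to\infty$, then $a\to0$. ∎

### C. Proofs for basis pursuit

*Proof of Theorem VI.1.* Put $u:=\|z\|^2-\sigma^2$ and $\tau:=\Gamma^{-1}(u)$. Let $\tilde\tau:=f(\tilde x(\sigma))$ if (BP) is feasible, and $\tilde\tau:=\infty$ otherwise. Then $A(\tilde x(\sigma)-x_0)=p_{\tilde\tau}(z)$.

**Step 1: Comparison with (LS).** Comparing the residual with $\sigma$ shows that $G_{\tilde\tau}(z)\ge u$ if $\tilde\tau<\infty$, and $G_{\tilde\tau}(z)\le u$ if $\tilde\tau>0$. Likewise, $\Gamma(\tau)\ge u$ if $\tau<\infty$, and $\Gamma(\tau)\le u$ if $\tau>0$.

If $\tau<\tilde\tau$, it follows that $G_\tau(z)\le G_{\tilde\tau}(z)\le u\le\Gamma(\tau)$. If $\tau>\tilde\tau$, all three inequalities are reversed. In every case, (5) gives
$$\|p_{\tilde\tau}(z)-p_\tau(z)\|^2\le|G_\tau(z)-\Gamma(\tau)|.\tag{7}$$

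**Step 2: Resampling the radius.** Let $z':=\chi_m z/\|z\|$, with $\chi_m$ independent of $z$. Then $z'$ is standard Gaussian and independent of $\|z\|$, hence of $\tau$. So $\mathbb E\|p_\tau(z')\|^2=M$, where $M=M(\sigma)$.

The distance $\xi:=\|z-z'\|$ satisfies $\mathbb E\xi^2=2\operatorname{Var}\chi_m\le2$. Since $\nabla G_\tau=2p_\tau$ is 2-Lipschitz,
$$|G_\tau(z)-G_\tau(z')|\le2\xi\|p_\tau(z')\|+\xi^2 .$$
The Poincaré inequality, applied conditionally on $\tau$, gives $\mathbb E|G_\tau(z')-\Gamma(\tau)|\le2\sqrt M$. The right side of (7) therefore has mean at most $5\sqrt M+2$. Since $\|p_\tau(z)-p_\tau(z')\|\le\xi$, we conclude that
$$\big(\mathbb E\|p_{\tilde\tau}(z)-p_\tau(z')\|^2\big)^{1/2}\le(5\sqrt M+2)^{1/2}+\sqrt2\le3(1+M^{1/4}).\qquad∎$$

*Proof of Corollary VI.2.* We bound the degrees of freedom by the risk. The divergence formula is used as in [23], and a similar bound on the sparsity of the Lasso appears in [24].

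For finite $\tau$, the set $D_\tau$ is a polytope with at most $n$ vertices. Let $k(z)$ be the dimension of the face containing $p_\tau(z)$ in its relative interior. Almost everywhere, $p_\tau$ is locally the projection onto the affine hull of that face. Gaussian integration by parts gives
$$\nu:=\mathbb E\langle z,p_\tau(z)\rangle=\mathbb Ek(z).$$

For a set $J$ of vertices, let $\Pi_J$ project onto their linear span. Put $Y:=\max_J(\|\Pi_Jz\|^2-8|J|\log n)$. Then $\mathbb Ee^{Y/4}\le(1+\sqrt2/n^2)^n\le e$, so $\mathbb EY\le4$.

By Carathéodory's theorem, $p_\tau(z)$ lies in the span of at most $k(z)+1$ vertices. The Cauchy–Schwarz inequality gives
$$\nu^2\le\hat P(\tau)\big(4+8(\nu+1)\log n\big),$$
and so $\nu\le1+22\hat P(\tau)\log n$. Since $\Gamma(\tau)=2\nu-\hat P(\tau)$,
$$|\Gamma(\tau)|\le2+44\hat P(\tau)\log n .$$
This extends to $\tau=\infty$ by continuity.

Whatever the value of $\sigma$, the variable $u=\chi_m^2-\sigma^2$ satisfies $|u|\ge c\sqrt m$ with probability at least $1/2$. Moreover, $|\Gamma(\Gamma^{-1}(u))|\ge\min\{|u|,\operatorname{rank}A,\|Ax_0\|^2\}$. This gives the claimed lower bound for $M(\sigma)$. Theorem VI.1 gives $\tilde P(\sigma)\ge M(\sigma)/4-C$, which completes the proof. ∎

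*Proof of Proposition VI.3.* Here $\|h\|$ is the Frobenius norm, and constants may depend on $\gamma$. With probability tending to one, the $m$ singular values of $A$ lie in $[c,C]$. Also $\|Ah\|\ge\|h\|/2$ whenever $f(h)\le4\|h\|$, by (F4), since the unit vectors of this cone have Gaussian width at most $8\sqrt d$. Fix such an $A$.

*Upper bound.* Let $h:=\tilde x(\sqrt m)-x_0$ and $\Delta:=(f(x_0+h)-f(x_0))_+$. As in [26], we absorb part of the noise into the signal. The point $x_0+(1-\sqrt m/\|z\|)_+A^\dagger z$ is feasible, where $A^\dagger$ is the pseudoinverse. Hence $\Delta\le C\sqrt d\,(\|z\|-\sqrt m)_+$, and $\mathbb E\Delta^2\le Cd$.

Following [25], decompose $h=h'+h''$ orthogonally, with $\operatorname{rank}h'\le2$ and $f(x_0+h'')=f(x_0)+f(h'')$. This gives $f(h)\le2f(h')+\Delta\le3\|h\|+\Delta$. So either $\|h\|\le\Delta$, or $f(h)\le4\|h\|$. In the latter case, feasibility gives
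$$\tfrac14\|h\|^2\le\|Ah\|^2\le8\|A^{T}z\|_{\rm op}\|h\|+\big|m-\|z\|^2\big| ,$$
where $A^Tz$ is viewed as a $d\times d$ matrix. This Gaussian matrix has covariance at most $CI$, so $\mathbb E\|A^Tz\|_{\rm op}^2\le Cd$. Also $\mathbb E|m-\|z\|^2|\le\sqrt{2m}\le Cd$. Thus $\mathbb E\|h\|^2\le Cd$.

*Lower bound.* As $\eta\downarrow0$, the sets $D_{f(x_0)}$ increase to the image under $A$ of the descent cone. The closure of the descent cone contains the tangent space at $x_0$ to the rank-one matrices of norm $f(x_0)$. This space has dimension $2d-2$ and consists of matrices of rank at most two, so $A$ is injective on it. By Fatou's lemma, $\liminf_{\eta\to0}\hat P(f(x_0))\ge2d-2$. Finally, $\hat R\ge\hat P/\|A\|^2$. ∎

### D. Proofs for the recovery error

Constants now depend only on $K$ and $\gamma$. By (F4), there is a constant $L$ such that $\mathbb E\|A\|^2\le L^2$ and the event $\Omega:=\{\|A\|\le L\}$ has probability at least $1-e^{-2m}$.

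The key lemma says that a vector which nearly maximizes $\langle z,Ah\rangle$ over a set cannot nearly lie in the null space of $A$. Its proof treats one row at a time, like the usual proof of the contraction principle, and uses a small-ball estimate as in [17].

**Lemma VIII.1.** *Let $0<\rho\le\sqrt m$, $\theta:=\rho/(2\sqrt m)$ and $\psi(s):=\min\{s^2,\theta^2/4\}$. For a nonempty compact set $S\subseteq\{h:\rho\le\|h\|\le2\rho\}$, define*
$$X_0(S):=\max_{h\in S}\langle z,Ah\rangle,\qquad X_1(S):=\max_{h\in S}\Big[\langle z,Ah\rangle-\sum_{i=1}^m\psi(\langle a_i,h\rangle)\Big].$$

*(a) $\mathbb EX_1(S)\le\mathbb EX_0(S)-\kappa\rho^2$ for some $\kappa=\kappa(K)>0$.*

*(b) For $j=0,1$ and $t>0$,*
$$\mathbb P\big(\{|X_j(S)-\mathbb EX_j(S)|>\rho(C+t)\}\cap\Omega\big)\le8e^{-ct^2}.$$

*Proof.* (a) By the Paley–Zygmund inequality, there is $p=p(K)>0$ with $\mathbb P(|\langle a_i,h\rangle|\ge\theta)\ge p$ for all $h\in S$.

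Let $H_i$ be the maximum obtained when only the first $i$ terms $\psi$ are subtracted. Then $X_0=H_0\ge H_1\ge\dots\ge H_m=X_1$. Write the objective of $H_{i-1}$ as $U(h)+z_i\langle a_i,h\rangle$, and let $h^\circ$ be a measurable maximizer of $U$ on $S$. Both $U$ and $h^\circ$ are independent of $(a_i,z_i)$. So with probability at least $p/7$,
$$|\langle a_i,h^\circ\rangle|\ge\theta\qquad\text{and}\qquad z_i\operatorname{sgn}\langle a_i,h^\circ\rangle\ge1 .$$
On this event, $H_{i-1}\ge U(h^\circ)+|z_i|\theta$. Consider any $h\in S$.

- If $|\langle a_i,h\rangle|\ge\theta/2$, the new term $\psi$ equals $\theta^2/4$. The objective of $H_i$ at $h$ is then at most $H_{i-1}-\theta^2/4$.
- Otherwise, that objective is at most $U(h^\circ)+|z_i|\theta/2\le H_{i-1}-\theta/2$.

Since $\theta\le1/2$, we get $H_i\le H_{i-1}-\theta^2/4$ on the event. Taking expectations and summing over $i$ proves (a), with $\kappa=p/112$.

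(b) Let $w(A):=\mathbb E_zX_j(S)$, let $h(z)$ be a measurable maximizer for the matrix $A$, and put
$$\beta_i(A):=\big|\mathbb E_z\,z_i\langle a_i,h(z)\rangle\big|+\theta^2 .$$
By Cauchy–Schwarz, $\|\beta(A)\|\le2\rho\|A\|+\theta^2\sqrt m\le\rho(2\|A\|+1)$.

Suppose $A'$ differs from $A$ in the rows indexed by $I$. Replace $z_i$ by an independent copy $z_i'$ for each $i\in I$, and evaluate the objective for $(A',z')$ at $h(z)$. The terms $z_i'\langle a_i',h(z)\rangle$ with $i\in I$ have mean zero, and $0\le\psi\le\theta^2$. Therefore
$$w(A')\ge w(A)-\sum_{i\in I}\beta_i(A).$$
Both inequalities of (F3) now apply. They give $\operatorname{Var}w\le\rho^2(2L+1)^2$ and, for every real $a$,
$$\mathbb P(w\le a)\,\mathbb P(\{w\ge a+\rho t\}\cap\Omega)\le e^{-t^2/(4(2L+1)^2)}.$$

Let $\mu$ be a median of $w$. The variance bound gives $|\mu-\mathbb Ew|\le\rho(2L+1)$. Taking $a=\mu$ and $a=\mu-\rho t$, and using $\mathbb P(\Omega)\ge3/4$, we obtain
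$$\mathbb P(\{|w-\mu|\ge\rho t\}\cap\Omega)\le6e^{-ct^2}.$$
For $A\in\Omega$, the function $X_j(S)$ is $2\rho L$-Lipschitz in $z$. Applying (F2) completes the proof. ∎

*Proof of Theorem VII.1.* Put $t:=C_1\sqrt{\log(m/\varepsilon)}$ and $\rho_0:=C_2t$, for large constants $C_1,C_2$. If $\rho_0>\sqrt m$, the claim is trivial. Otherwise, $\Omega$ holds and $\|z\|\le2\sqrt m$ with probability at least $1-\varepsilon/2$. We work on that event.

**Step 1: Uniformity in $\tau$.** Let $\rho\in[\rho_0,\sqrt m]$, and let $(S_\tau)_{\tau\ge0}$ be a deterministic increasing family of compact subsets of $\{\rho\le\|h\|\le2\rho\}$. Discard the empty members. Since $\mathbb E\|A^Tz\|^2=N$, we have $0\le\mathbb EX_0(S_\tau)\le2\rho\sqrt N$.

Group the indices by the value of $\lfloor\mathbb EX_0(S_\tau)/\rho\rfloor$. There are at most $2\sqrt N+1$ groups. In each group, let $S^-$ be the intersection of the sets, and $S^+$ the closure of their union. By compactness and monotone convergence, $S^-$ is nonempty and $\mathbb EX_0(S^+)\le\mathbb EX_0(S^-)+\rho$.

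Apply Lemma VIII.1 to $X_1(S^+)$ and $X_0(S^-)$ in every group. Outside an event of probability $16(2\sqrt N+1)e^{-ct^2}$, every $\tau$ satisfies
$$X_1(S_\tau)\le X_1(S^+)\le X_0(S^-)+\rho+2\rho(C+t)-\kappa\rho^2\le X_0(S_\tau)-\tfrac\kappa2\rho^2 .\tag{8}$$

We use (8) for the following families:

- $S_\tau=\mathcal K_\tau\cap\{\rho\le\|h\|\le2\rho\}$, for each $\rho=2^{-l}\sqrt m\ge\rho_0$ with $l=0,1,\dots$;
- $S_\tau=\operatorname{conv}(\{0\}\cup\mathcal K_\tau)\cap\{\sqrt m\le\|h\|\le2\sqrt m\}$, with $\rho=\sqrt m$.

There are at most $2+\log_2m$ families. For $C_1$ large, the total failure probability in (8) is at most $\varepsilon/2$.

**Step 2: Errors of moderate size.** Let $x_0+\hat h$ solve (LS) for some finite $\tau$, and put $r:=\|A\hat h\|$. By (2),
$$\langle z-A\hat h,Ah\rangle\le\langle z,A\hat h\rangle-r^2\qquad(h\in\mathcal K_\tau).\tag{9}$$
If $\|\hat h\|<2\rho_0$, there is nothing to prove. If $2\rho_0\le\|\hat h\|\le2\sqrt m$, then $\hat h\in S_\tau$ for a family of the first kind. Using $\psi(s)\le s^2$ and (9),
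$$X_1(S_\tau)\ge\langle z,A\hat h\rangle-r^2,\qquad X_0(S_\tau)\le\langle z,A\hat h\rangle-r^2+2L\rho r .$$
Now (8) gives $\kappa\rho^2/2\le2L\rho r$. Hence $\|\hat h\|\le2\rho\le8Lr/\kappa$.

**Step 3: Large errors.** If $\|\hat h\|>2\sqrt m$, use the last family. Its member $S_\tau$ contains $\sqrt m\,\hat h/\|\hat h\|$, so $X_1(S_\tau)\ge-\|z\|r-r^2$.

Every element of $S_\tau$ has the form $sh$ with $s\in[0,1]$ and $h\in\mathcal K_\tau$. Multiplying (9) by $s$ gives $X_0(S_\tau)\le\|z\|r+2L\sqrt m\,r$. By (8),
$$\tfrac\kappa2m\le(4+2L)\sqrt m\,r+r^2 .$$
Thus $m\le Cr^2$. ∎

*Proof of Theorem VII.2.* Condition on $A$, and put $r_*:=\hat P_*^{1/2}$. Note that $r_*^2\le\hat P(\infty)\le m$. We first show that, with probability at least $1-(8m+4)e^{-t^2/2}$,
$$\inf_\tau\|p_\tau(z)\|\ge r_*-2-2t.\tag{10}$$

Let $\tau_j:=\Gamma^{-1}(j-3m)$ for $0\le j\le4m$, and let $\tau_{4m+1}:=\infty$. The functions $\Delta_j:=G_{\tau_{j+1}}-G_{\tau_j}\ge0$ have mean at most one. Lemma IV.2 gives $\|\nabla\Delta_j\|\le2\sqrt{\Delta_j}$, so $\sqrt{\Delta_j}$ is 1-Lipschitz. By (F2), each of the inequalities
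$$\sqrt{\Delta_j}\le1+t,\qquad\|p_{\tau_j}\|\ge r_*-1-t$$
fails with probability at most $e^{-t^2/2}$. For $\tau\in[\tau_j,\tau_{j+1}]$, inequality (5) gives $\|p_\tau-p_{\tau_j}\|\le\sqrt{\Delta_j}$. This proves (10) for $\tau\ge\tau_0$.

If $\tau_0>0$, then $\mathbb E\operatorname{dist}^2(z,D_{\tau_0})=4m$. Two more applications of (F2) give, for all $\tau<\tau_0$,
$$\|p_\tau\|\ge\operatorname{dist}(z,D_{\tau_0})-\|z\|\ge\sqrt m-1-2t .$$
This completes the proof of (10).

By Corollary V.2, there are $\tau$ and $\lambda$ whose root prediction risks are below $r_*+2$. Both risks are continuous in their parameters, by Lemma IV.2 and (4). So we may choose rational values, measurably in $A$.

By (F2) and (10), with probability at least $1-(8m+6)e^{-t^2/2}$, the solutions $x$ at these parameters satisfy
$$\|A(x-x_0)\|\le r_*+2+t\le\|A\|\inf_{x'\in\mathcal X(y)}\|x'-x_0\|+4+3t .$$
Take $t=C\sqrt{\log(m/\varepsilon)}$, intersect with $\Omega$, and apply Theorem VII.1 with $\varepsilon/3$. We may assume $\mathbb P(\Omega^c)\le\varepsilon/3$, because otherwise $m\le C\log(m/\varepsilon)$ and the claim is trivial. ∎

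*Proof of Proposition VII.3.* Apply Lemma IV.3(b) to the multiplier map (6), and call the resulting value $\lambda$. On the event given there, the two fits differ by at most $2b$, and (LS) has a multiplier $\ell\le\lambda$.

We claim that $f(x^\sharp(\lambda))\le\tau$ on this event. If $\ell<\lambda$, this follows from (4). If $\ell=\lambda>0$, both solutions minimize the same objective and have the same fit, so they have the same value of $f$. If $\ell=\lambda=0$, it follows from our convention for (QP).

Both error vectors therefore lie in the descent cone, and
$$(1-\alpha)\|x^\sharp-x_0\|\le\|A(\hat x-x_0)\|+2b\le(1+\alpha)\|\hat x-x_0\|+2b .\qquad∎$$

## IX. Conclusion

In prediction error, the ranking of the three programs does not depend on the problem. The constrained and unconstrained Lasso agree up to one degree of freedom, and basis pursuit behaves like a random mixture of constrained programs. Choosing between the first two is a matter of which parameter is easier to set, and Proposition V.3 relates their sensitivities.

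For the recovery error, the full comparison loses a constant factor and an additive logarithm, and it assumes $m\ge\gamma N$. When $m\ll N$, we have proved only the transfer in Proposition VII.3. It remains open whether Theorem VII.2 holds in that regime for arbitrary regularizers.
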